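# Measures on decorated trees and their pre-Tannakian realizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can and Rüd classified the measures on rooted binary trees with $n$ node colours, and built semisimple tensor categories from their supports. We classify the measures, over every field, on rooted trees whose nodes carry structures from $n$ arbitrary Fraïssé classes. This gives primitive classes whose spaces of measures have any prescribed dimension. We then show that, for every one of the $(2n+2)^n$ Can–Rüd measures, the permutation category maps faithfully to a semisimple pre-Tannakian category. For $n\ge2$, each of these permutation categories has infinitely many local abelian envelopes.

## 1. Introduction

Harman and Snowden [HS] attach a rigid tensor category $\mathrm{Perm}(\mathfrak F,\mu)$ to a measure $\mu$ on a Fraïssé class $\mathfrak F$. The two basic problems are to find all measures, and to pass from $\mathrm{Perm}$ to pre-Tannakian categories. We write $\Theta(\mathfrak F)$ for the ring carrying the universal measure.

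### Known results

* Can and Rüd [CR] show that the class $\partial\mathfrak T_3(n)$ of rooted binary trees with $n$ node colours has $(2n+2)^n$ measures in characteristic $\ne2$. Their supports give semisimple categories. For $n\geq2$ no measure is quasi-regular, and these semisimple categories are proper quotients of the original ones.
* Harman, Nekrasov and Snowden [HNS] treat uncoloured unrooted trees, and further uncoloured classes appear in [N]. Snowden [S1] classifies the measures on the coloured line and circle by directed trees.
* Snowden [S2] classifies the measures on posets. This is the first primitive class whose space of measures has dimension at least two; its dimension is exactly two.
* Coulembier, Harman and Snowden [CHS] map the three non-semisimple Delannoy categories faithfully to the semisimple one. They show that these have at least two, two and four local abelian envelopes.

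### New results

Let $\mathcal T(\mathfrak F_1,\dots,\mathfrak F_n)$ be the class of rooted trees in which each node has a colour $j$ and an $\mathfrak F_j$-structure on its set of children. For $2\le d\le\infty$, let $\mathrm{Set}_d$ be the class of finite sets of size at most $d$. Put $\mathcal T_{\mathbf d}=\mathcal T(\mathrm{Set}_{d_1},\dots,\mathrm{Set}_{d_n})$, so that $\partial\mathfrak T_3(n)=\mathcal T_{(2,\dots,2)}$.

**Theorem A.** Over any field, the measures on $\mathcal T(\mathfrak F_1,\dots,\mathfrak F_n)$ are in explicit bijection with the diagrams of Definition 3.1. A diagram consists of a weighted measure on each $\mathfrak F_j$ and a finite directed tree, subject to two conditions.

**Corollary B.** Let $k$ be algebraically closed, and let $N=\prod_{d_j<\infty}d_j(d_j-1)$.

1. If all $d_j$ are finite, then $\Theta(\mathcal T_{\mathbf d})[1/N]\cong\mathbb Z[1/N]^{(2n+2)^n}$.
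2. If exactly $m$ of the $d_j$ are infinite and $N\ne0$ in $k$, the space of measures on $\mathcal T_{\mathbf d}$ is a union of $(2n+2)^n$ distinct affine $m$-spaces. The class $\mathcal T_{\mathbf d}$ is primitive.
3. In characteristic $2$, the space of measures on $\partial\mathfrak T_3(n)$ has dimension $n-1$.
4. Over every field, the number of measures on *planar* rooted binary trees with $n$ node colours is
$$\sum_{m+s+z=n}\frac{n!}{m!\,s!\,z!}\,2^{m+s}(m+1)^{m+s-1}(m+s)^z(2m+s+1).$$

The binary case of (1) is the classification in [CR]. There it is stated without inverting $2$ in $\Theta$; part (3) shows that this inversion is necessary. No novelty is claimed for the cases $n=1$ of this corollary.

In §5 we define *tame* measures. They are regular measures satisfying an arithmetic condition.

**Theorem C.** If $\nu$ is tame, the Karoubi envelope of $\mathrm{Perm}(\mathfrak F,\nu)$ is semisimple pre-Tannakian. Classes with tame measures are closed under wreath products, and under an operation $(\mathfrak F,\nu)\mapsto(\mathcal T(\mathfrak F),\nu^\dagger)$ whose output is always primitive.

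The semisimple categories of [CR] are the special case of iterated wreath products of $\mathrm{Set}_2$ and $\mathcal T(\mathrm{Set}_2)$.

**Theorem D.** Let all $d_j$ be finite, and let $k$ have characteristic $0$ or greater than every $d_j$. Let $\mu$ be *any* $k$-valued measure on $\mathcal T_{\mathbf d}$.

1. There is a faithful tensor functor from $\mathrm{Perm}(\mathcal T_{\mathbf d},\mu)$ to a semisimple pre-Tannakian category.
2. If $n\ge2$, then $\mathrm{Perm}(\mathcal T_{\mathbf d},\mu)$ has infinitely many local abelian envelopes.
3. It has an abelian envelope if and only if $\mu$ is regular.

Theorem D is new already for $\partial\mathfrak T_3(n)$. Even in that case, our proof uses trees with more general decorations. Theorems 6.3 and 7.1 give versions for other local classes, including unbounded valence.

## 2. Decorated trees

### Conventions

Fraïssé classes are as in [HNS]; in particular, they have finitely many structures of each size. A class is *transitive* if it has a unique one-point structure $\bullet$. It is *primitive* if the automorphism group of its Fraïssé limit is primitive.

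Write $\mu(X)=\mu(\varnothing\subset X)$ and $\mu(X,x)=\mu(X\setminus x\subset X)$. A measure is *regular* if all its values are nonzero.

By [HNS, Prop. 2.7], a measure with values in a commutative ring is the same as an isomorphism-invariant function $\mu(X,x)$ satisfying
$$\mu(B,x)=\delta+\sum_C\mu(C,x),\tag{L}$$
$$\mu(C,x)\,\mu(C\setminus x,y)=\mu(C,y)\,\mu(C\setminus y,x).\tag{Q}$$
In (L), $B=A\cup\{x\}$ and $B'=A\cup\{y\}$ are one-point extensions of $A$, and $C$ runs over the structures on $A\sqcup\{x,y\}$ extending both. Here $\delta=1$ if $B\cong B'$ over $A$, and $\delta=0$ otherwise. In (Q), $x\ne y$ are points of any structure $C$.

### The class $\mathcal T$

Fix Fraïssé classes $\mathfrak F_1,\dots,\mathfrak F_n$, with $n\geq1$, each containing a two-point structure.

A *decorated tree* is a finite rooted tree, drawn with its root at the top. Each node (non-leaf vertex) $v$ has at least two children, a colour $j$, and an $\mathfrak F_j$-structure $A_v$ on its set of children. The empty tree and the one-leaf tree are allowed. Every nonempty tree is given an extra edge above its root, called the *stem*.

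A set of leaves induces a decorated tree: delete the unused branches, restrict the $A_v$, and suppress nodes with one child. We regard a decorated tree as a structure on its set of leaves, with one relation for each isomorphism type of induced leaf-labelled tree. This defines $\mathcal T=\mathcal T(\mathfrak F_1,\dots,\mathfrak F_n)$. It is a rooted, coloured analogue of the kaleidoscopic construction of [DMW].

A *sort* $\alpha$ is a colour $j$ together with a one-point structure in $\mathfrak F_j$. A *link* $\tau$ is a colour $j$ together with an $\mathfrak F_j$-structure on an ordered pair $(u,x)$. Both are taken up to isomorphism. We write $s\tau$ for the sort of $u$, and $\bar\tau$ for the reversed link. We regard $\tau$ as a structure marked at $x$. By amalgamation, every sort has the form $s\tau$.

Let $L$ be the set of formal *labels* $r$, $\ell$, $o_\alpha$ (one for each sort) and $c_j$ (one for each colour). Write $c_\alpha=c_j$ when $\alpha$ has colour $j$. Each edge of a decorated tree has a pair of labels $(p,q)$.

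* The upper label $p$ is $r$ for the stem. Otherwise it is $o_\alpha$, where $\alpha$ is the sort of the lower end in the structure carried by the upper end.
* The lower label $q$ is $\ell$ if the lower end is a leaf, and $c_j$ if it is a node of colour $j$.

Every such pair $(p,q)$ occurs.

### Extensions

A new leaf $x$ is attached to a nonempty tree $X$ at a unique *site*, which is of one of two kinds.

* At a node $v$, the leaf becomes a new child. This is specified by an extension $B=A_v\cup\{x\}$.
* At an edge, a new node subdivides the edge. Its children are the old lower end and $x$, and they carry a link $\tau$. We call this *inserting* $\tau$.

Consider two extensions of $X$, by $x$ and by $y$. To list their amalgams, look at where the paths from the root to $x$ and to $y$ leave the union of the paths to $X$. If the sites differ, there is exactly one amalgam, and neither leaf changes the data $(B,x)$ or $(p,\tau,q)$ of the other. If the sites agree, the possibilities are as follows.

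**(i)** The site is an edge, and $x,y$ create different nodes on it, in either order.

**(ii)** The leaves $x,y$ are different children of the same node. This node carries an amalgam of the two local extensions in which $x\neq y$. At an edge, this requires the two links to have the same source sort.

**(iii)** The two local extensions are isomorphic, and $x,y$ lie under the same new child. Either $x=y$, or this child is a node with children $y,x$ carrying an arbitrary link.

So amalgams of one-point extensions always exist, and $\mathcal T$ is a transitive Fraïssé class.

The class $\mathcal T$ is also primitive. Given leaves $x\ne y$ and a link $\tau$, insertion in the stem gives a leaf $z$ such that $(x,z)$ and $(y,z)$ both have type $\tau$. Hence an invariant equivalence relation that relates two distinct points of the Fraïssé limit relates all of them.

## 3. The classification

Let $k$ be a field. A *weighted measure* on $\mathfrak F_j$ consists of scalars $a_\alpha$ for its sorts, and isomorphism-invariant scalars $V(B,x)$ for its marked structures with $|B|\ge2$, such that:

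* **(W1)** $V(B,x)=\delta\,a_{\mathrm{sort}(x)}+\sum_CV(C,x)$, in the notation of (L), whenever $A\ne\varnothing$;
* **(W2)** $V$ satisfies (Q) whenever $|C|\ge3$.

This is a variant of the weak measures of [S2]. A measure $\nu$ and arbitrary scalars $a_\alpha$ give a weighted measure $V(B,x)=a_{\mathrm{sort}(x)}\nu(B,x)$.

Put $b_\alpha=a_\alpha+\sum_{s\tau=\alpha}V(\tau)$. Call $\alpha$ *live* if $V(\tau)\neq0$ for some $\tau$ with $s\tau=\alpha$, and *dead* otherwise.

**Definition 3.1.** A *diagram* consists of:

* a weighted measure on each $\mathfrak F_j$;
* a finite tree $\Gamma$ whose edges, called *arcs*, are indexed by the live sorts;
* a map from $L$ to the vertices of $\Gamma$, such that arc $\alpha$ runs from $o_\alpha$ to $c_\alpha$ when $\alpha$ is live, and $o_\alpha,c_\alpha$ have the same image when $\alpha$ is dead.

We use the same symbol for a label and its image. Let $\epsilon_\alpha(w)\in\{0,\pm1\}$ be the signed number of times the path from $\ell$ to $w$ crosses arc $\alpha$. For dead $\alpha$, put $\epsilon_\alpha=0$. Set $z_\tau=V(\tau)\epsilon_{s\tau}$. We require two conditions.

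* **(H)** There is a function $h$ on the vertices with $h(\ell)=1$, $h(o_\alpha)=a_\alpha$ and $h(c_\alpha)=b_\alpha$ for all $\alpha$.
* **(U)** We have $z_\tau(w)=z_{\bar\tau}(w)$ for every link $\tau$ and every *active* $w$. Here $r$ is active if $h(r)\ne0$, and $o_\alpha$ is active if $V(B,x)\ne0$ for some $(B,x)$ with $x$ of sort $\alpha$.

Comparing increments along arcs shows that $h$ must equal $1+\sum_\tau z_\tau$. So (H) is equivalent to
$$a_\alpha=1+\sum_\tau z_\tau(o_\alpha)\quad\text{for all }\alpha.$$

**Theorem A (precise form).** Isomorphism classes of diagrams correspond bijectively to $k$-valued measures on $\mathcal T$. The measure attached to a diagram takes the following values on one-point extensions:

* $h(r)$ on $\varnothing\subset\bullet$;
* $V(B,x)$ on an extension $(B,x)$ at a node;
* $z_\tau(p)-z_\tau(q)$ on the insertion of $\tau$ in an edge with labels $(p,q)$.

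*Proof.* Steps 1–3 are valid over any commutative ring.

**Step 1: values are local.** We use Nekrasov's method of separated points [HNS, §2]. By (L), adding a leaf at another site does not change the value of an extension. So we may add and delete leaves freely, provided that a node site keeps its children and an edge site keeps its ends.

For an extension at a node $v$, delete all leaves except one under each child of $v$. This shows that the value depends only on the colour and on $(B,x)$. Call it $V(B,x)$; here $|B|\ge3$.

For an insertion in an edge, keep only the following leaves:

* the lower end if it is a leaf, and otherwise two leaves under different children of the lower end;
* unless the edge is the stem, one leaf under another child of the upper end.

The remaining tree is determined by $(p,q)$ and by the two-point structures at those ends of the edge that are nodes. Any two choices at the lower end embed in a common structure. Any two choices at the upper end amalgamate over the point of sort $\alpha$, where $p=o_\alpha$. So we can pass between the choices by adding and then deleting children. The value therefore depends only on $(p,\tau,q)$. Call it $E(p,\tau,q)$.

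**Step 2: the equations.** We now write out (L) and (Q) for arbitrary local values $\mu(\bullet),V,E$. For two extensions at different sites, both hold automatically. Define
$$a_\alpha=1+\sum_\rho E(o_\alpha,\rho,\ell).$$
This is the total contribution of case (iii) to (L) when the new child has sort $\alpha$.

Over the empty tree, (L) reads
$$\mu(\bullet)=1+\sum_\rho E(r,\rho,\ell).\tag{1}$$
At a node, (L) and case (ii) of (Q) read
$$\text{(W1) for }|A|\ge2,\qquad\text{(W2) for }|C|\ge4.\tag{2}$$

At an edge, let $x$ insert $\tau$, let $y$ insert $\sigma$, and put $\alpha=s\sigma$. If $s\tau=\alpha$, let $R(\tau,\sigma)$ be the right side of (W1) for $B=\tau$ and $B'=\sigma$. Otherwise put $R(\tau,\sigma)=0$. Then (L) reads
$$E(p,\tau,q)=E(p,\tau,c_\alpha)+E(o_\alpha,\tau,q)+R(\tau,\sigma).\tag{3}$$
Cases (i) and (ii) of (Q) read
$$E(p,\sigma,q)E(o_{s\sigma},\tau,q)=E(p,\tau,q)E(p,\sigma,c_{s\tau}),\tag{4}$$
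$$E(p,\sigma,q)V(C,x)=E(p,\tau,q)V(C,y),\tag{5}$$
where $C$ is any three-point amalgam of $\tau$ and $\sigma$ over their source.

Finally, case (iii) of (Q) and the instances of (Q) over the empty tree read
$$W\cdot\big(E(w,\rho,\ell)-E(w,\bar\rho,\ell)\big)=0.\tag{6}$$
Here $W$ is the value of any one-point extension, $w$ is the upper label of the edge above its new leaf, and $\rho$ is any link.

By the list of amalgams in §2, measures are exactly the solutions of (1)–(6).

**Step 3: the linear equations.** Define $V(\tau)=-E(o_{s\tau},\tau,c_{s\tau})$. When $s\tau=\alpha$, equation (3) at $(p,q)=(o_\alpha,c_\alpha)$ says that $V(\tau)=R(\tau,\sigma)$. This is (W1) for $|A|=1$.

Equation (3) also shows that $E(p,\tau,q)$ is a function of $p$ plus a function of $q$. So there is a unique $z_\tau:L\to k$ with
$$z_\tau(\ell)=0,\qquad E(p,\tau,q)=z_\tau(p)-z_\tau(q).$$
The remaining content of (3) is
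$$z_\tau(c_\alpha)-z_\tau(o_\alpha)=\begin{cases}V(\tau)&\text{if }s\tau=\alpha,\\0&\text{otherwise.}\end{cases}\tag{7}$$

Put $f=z_\sigma-z_\sigma(c_{s\tau})$ and $g=z_\tau-z_\tau(o_{s\sigma})$. Then (4) becomes
$$-(f(p)-f(q))\,g(q)=(g(p)-g(q))\,f(p),$$
that is, $f(p)g(p)=f(q)g(q)$. Since $g(o_{s\sigma})=0$, equation (4) is equivalent to
$$\big(z_\sigma(w)-z_\sigma(c_{s\tau})\big)\big(z_\tau(w)-z_\tau(o_{s\sigma})\big)=0\quad\text{for all }w\in L.\tag{8}$$

**Step 4: a measure gives a diagram.** Fix $\alpha$ and $w$, and apply (8) to all $\sigma,\tau$ with source $\alpha$. Either $z_\tau(w)=z_\tau(o_\alpha)$ for all such $\tau$, or $z_\sigma(w)=z_\sigma(c_\alpha)$ for all such $\sigma$.

If $\alpha$ is dead, these functions $z_\tau$ are therefore constant, hence zero. If $\alpha$ is live, there is a unique $\xi_\alpha:L\to\{0,1\}$ with
$$z_\tau-z_\tau(o_\alpha)=V(\tau)\xi_\alpha\qquad\text{whenever }s\tau=\alpha.$$
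By (7), $\xi_\alpha(o_\alpha)=0$ and $\xi_\alpha(c_\alpha)=1$. For $\beta\ne\alpha$ we have $\xi_\alpha(o_\beta)=\xi_\alpha(c_\beta)$; call this value $\xi_\alpha(\beta)$. For distinct live sorts $\alpha,\beta$, equation (8) says that every $w$ satisfies
$$\xi_\alpha(w)=\xi_\alpha(\beta)\quad\text{or}\quad\xi_\beta(w)=\xi_\beta(\alpha).\tag{9}$$

We recover a tree from these compatible bipartitions; compare [S1, §2]. Let the vertex set of $\Gamma$ be the image of $L$ under $\xi=(\xi_\alpha)_\alpha$. For each live $\alpha$, draw an arc from $\xi(o_\alpha)$ to $\xi(c_\alpha)$. Only arc $\alpha$ changes coordinate $\alpha$, so $\Gamma$ has no cycles.

To prove that $\Gamma$ is connected, let $w,w'$ differ in a nonempty set $D$ of coordinates, and choose $\alpha\in D$. For live $\beta\notin D$ we have $\xi_\beta(\alpha)=\xi_\beta(w)$. Otherwise (9), applied to both $w$ and $w'$, would give $\xi_\alpha(w)=\xi_\alpha(w')$. Thus one end of arc $\alpha$ differs from $w$ only within $D\setminus\{\alpha\}$, and the other end differs from $w'$ only within $D\setminus\{\alpha\}$. Induction on $|D|$ connects $w$ to $w'$.

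So $\Gamma$ is a tree, $\epsilon_\alpha=\xi_\alpha-\xi_\alpha(\ell)$, and $z_\tau=V(\tau)\epsilon_{s\tau}$. In particular,
$$E(p,\tau,q)=V(\tau)\big(\epsilon_{s\tau}(p)-\epsilon_{s\tau}(q)\big).\tag{10}$$
By (10) and the definition of $V(\tau)$, equation (5) is equivalent to (W2) for $|C|=3$. The definition of $a_\alpha$ is (H), and (1) says that $\mu(\bullet)=h(r)$. Again by (10) and the definition of $V(\tau)$, equation (6) is equivalent to (U). We have obtained a diagram.

**Step 5: a diagram gives a measure.** Define the values as in the statement. Equations (7) and (10) are clear. By the equivalences above, (1), (2), (3), (5) and (6) follow.

It remains to check (8). If either source sort is dead, one factor vanishes identically. If the two source sorts are equal, each vertex lies on one side of the corresponding arc, so one factor vanishes. If they are distinct and live, (8) holds because no vertex is both separated from arc $\beta$ by arc $\alpha$ and separated from arc $\alpha$ by arc $\beta$.

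The functions $\epsilon_\alpha$ distinguish the vertices of a tree. Hence the two constructions are mutually inverse. ∎

## 4. Proof of Corollary B

A *frame* is a tree with directed arcs $o_j\to c_j$, for $j=1,\dots,n$, and two marked vertices $r,\ell$, possibly equal. Root it at $\ell$ and move each arc label to the end farther from $\ell$. Cayley's formula then shows that the number of frames is
$$(n+1)^{n-1}\cdot2^n\cdot(n+1)=(2n+2)^n.$$

The class $\mathrm{Set}_d$ has one sort and one link, so (U) is vacuous for $\mathcal T_{\mathbf d}$. Condition (W2) is automatic. By (W1), a weighted measure has the value $b-ma$ on the extension of an $m$-element set. Here $a,b$ are arbitrary if $d=\infty$, and $b=da$ otherwise.

Consider a frame together with a function $h$ on its vertices such that
$$h(\ell)=1,\qquad h(c_j)=d_j\,h(o_j)\ \text{ whenever }d_j<\infty.\tag{11}$$
Contracting the arcs with $h(o_j)=h(c_j)$ gives a diagram. Every diagram arises in this way, since we may add a pendant arc for each dead colour. For a fixed frame, the one-point values of the measure are linear in $h$, and they determine $h$. So the space of measures is the union, over all frames, of the affine spaces (11).

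**Part (2).** Deleting the $m$ arcs with $d_j=\infty$ leaves $m+1$ components. On each of them, $h$ is determined by one free value, and that value is fixed on the component of $\ell$. So (11) has dimension $m$. For generic $h$ no arc is contracted, so different frames give different spaces. Primitivity was proved in §2.

**Part (3).** Here (11) says that $h(\ell)=1$ and $h(c_j)=0$ for all $j$. If this system is solvable, it fixes at least two of the $n+1$ values. The dimension $n-1$ is attained by the star with $c_1=\dots=c_n$ and $\ell=o_1$.

**Part (1).** By Steps 1–3, the ring $\Theta[1/N]$ is finitely generated. Let $\tau_j$ be the link of colour $j$. In every residue field, $V(\tau_j)=(d_j-1)h(o_j)$ is nonzero, so $V(\tau_j)$ is a unit of $\Theta[1/N]$.

By (8), each element $(z_{\tau_j}(w)-z_{\tau_j}(o_j))/V(\tau_j)$ is idempotent. Step 4 therefore applies over any nonzero connected $\mathbb Z[1/N]$-algebra, and shows that the measures with values in it correspond to frames. Thus the map $\Theta[1/N]\to\mathbb Z[1/N]^{(2n+2)^n}$ induces a bijection on points with values in every connected algebra, and hence in every noetherian one. By Yoneda's lemma it is an isomorphism.

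**Part (4).** Take each $\mathfrak F_j$ to consist of the substructures of a pair with one point of sort $\mathsf L$ (left) and one of sort $\mathsf R$ (right). A weighted measure is an arbitrary pair $(a_{\mathsf L},a_{\mathsf R})$, with $V(\mathsf L,\mathsf R)=a_{\mathsf R}$ and $V(\mathsf R,\mathsf L)=a_{\mathsf L}$. Thus $h(c)=a_{\mathsf L}+a_{\mathsf R}$, and (U) reads $a_{\mathsf R}\epsilon_{\mathsf L}(w)=a_{\mathsf L}\epsilon_{\mathsf R}(w)$. There are three kinds of colour.

* If both weights are nonzero, the colour gives a path $o_{\mathsf L}\to c\leftarrow o_{\mathsf R}$. Comparing (U) at its two ends gives $a_{\mathsf L}=-a_{\mathsf R}$, so $h(c)=0$.
* If exactly one weight is nonzero, the colour gives one arc, with $h=0$ at its tail and $h\ne0$ at its head.
* If both weights vanish, the colour sits at a vertex with $h=0$.

Since $h(\ell)=1$, some arc exists. Every arc joins a zero of $h$ to an active vertex, so the active vertices are exactly those with $h\ne0$. Condition (U) now says precisely that, for each colour of the first two kinds, its zero of $h$ meets no arc of another colour.

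Suppose there are $m,s,z$ colours of the three kinds. The active vertices and the $m$ paths form a directed tree with labelled arcs and a marked vertex $\ell$. There are $2^m(m+1)^{m-1}$ of these. Each colour of the second kind has $2(m+1)$ placements, and each colour of the third kind has $m+s$. There are $2m+s+1$ choices for $r$. These choices determine $h$, and the formula follows. ∎

## 5. Semisimple categories

### Measures attached to frames

Let each $\mathfrak F_j$ be transitive, with a measure $\nu_j$ such that $t_j=\nu_j(\bullet)\ne0$. For a link $\tau$ on $(u,x)$, write $\nu_j(\tau)$ for the value of the extension by $x$. By (L) and (Q),
$$t_j=1+\sum_\tau\nu_j(\tau),\qquad\nu_j(\tau)=\nu_j(\bar\tau).$$

Every frame carries a unique function $h$ with $h(\ell)=1$ and $h(c_j)=t_jh(o_j)$. Take the weighted measures $h(o_j)\nu_j$ and contract the dead arcs. This gives a diagram, and hence a measure on $\mathcal T$, which we call the *frame measure*.

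Take $n=1$ and $(r,\ell)=(o,c)$. We obtain a measure $\nu^\dagger$ on $\mathcal T(\mathfrak F)$ whose one-point values are
$$\frac1t\ \text{ (first leaf)},\qquad\frac{\nu(B,x)}t\ \text{ (at a node)},\qquad-\frac{\nu(\tau)}t\ \text{ (at any edge)}.\tag{12}$$
Thus
$$\nu^\dagger(X)=t^{-|X|}\prod_{v}\big(-\nu(A_v)/t\big),\tag{13}$$
where $v$ runs over the nodes of $X$. If $\nu$ is regular, so is $\nu^\dagger$.

### Wreath products

Let $(\mathfrak G,\lambda)$ and $(\mathfrak H,\kappa)$ be transitive classes with regular measures. A structure in the Fraïssé class $\mathfrak G[\mathfrak H]$ is a set partitioned into nonempty blocks. It has an $\mathfrak H$-structure on each block $B$, and a $\mathfrak G$-structure $\bar X$ on the set of blocks. The formula
$$X\mapsto\lambda(\bar X)\prod_B\kappa(B)\tag{14}$$
defines a regular measure, with values on embeddings given by ratios.

Indeed, (Q) is automatic. If $x,y$ enter the same old block, (L) is the relation for $\kappa$. If both create new blocks, (L) is $\kappa(\bullet)$ times the relation for $\lambda$. In the other cases the amalgam is unique and (L) is clear.

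### Tame measures

**Definition 5.1.** A regular measure $\nu$ on a transitive class is *tame* if the following holds.

* In characteristic $p>0$: no structure has an automorphism of order $p$.
* In characteristic $0$: all values of $\nu$ on embeddings lie in a finitely generated subring $R\subset k$ with the following property. For every prime $p$, every homomorphism $R\to\mathbb F_p$ kills $\nu(X)$ whenever $X$ has an automorphism of order $p$.

The second condition is preserved when $R$ is enlarged. The following measures are tame:

* the measure $\nu_t(X)=t(t-1)\cdots(t-|X|+1)$ on $\mathrm{Set}_\infty$, in characteristic $0$, for $t\notin\mathbb Z_{\geq0}$;
* the same formula with $t=d$ on $\mathrm{Set}_d$, in characteristic $0$ or greater than $d$;
* the measure $(-1)^{|X|}$ on linear orders.

For the first two, note that a falling factorial of length at least $p$ vanishes on $\mathbb F_p$.

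We recall the category $\mathrm{Perm}(\mathfrak F,\mu)$ from [HS; HNS]. Its objects are finite direct sums of symbols $[X]$. A morphism $[X_1]\to[X_2]$ is a function on the amalgams of $X_1$ and $X_2$. Composition is given by
$$(g\circ f)(W)=\sum_Z\mu(W\subset Z)\,g(Z_{23})f(Z_{12}),\tag{15}$$
where $Z$ runs over the amalgams of $X_1,X_2,X_3$ with $Z_{13}=W$.

The tensor product $[X]\otimes[Y]$ is the sum of the objects $[W]$ over all amalgams $W$. Morphisms are tensored by multiplying functions. The trace of $f\in\mathrm{End}[X]$ is $\mu(X)f(\Delta)$, where $\Delta$ is the diagonal amalgam.

### Proof of Theorem C

*Closure.* An automorphism of prime order $p$ of a structure in $\mathfrak G[\mathfrak H]$ induces one of order $p$ on $\bar X$ or on some block. An automorphism of order $p$ of a decorated tree induces one on some $A_v$: take $v$ to be the parent of a highest moved vertex. Closure now follows from (14) and (13). In characteristic $0$, use the ring generated by the two given rings for (14), and $R[1/t]$ for (13).

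*Nilpotent endomorphisms have trace zero.* We use the reduction modulo $p$ of [HS; HNS]. First let $\mu$ be any measure in characteristic $p$ that vanishes on all structures having an automorphism of order $p$. For an endomorphism $f$ of $\bigoplus_i[X_i]$, iterating (15) gives
$$\operatorname{tr}(f^p)=\sum_{i_1,\dots,i_p}\ \sum_Z\mu(Z)\prod_{m\in\mathbb Z/p}f(Z_{m,m+1}),$$
where $Z$ runs over the amalgams of $X_{i_1},\dots,X_{i_p}$.

Cyclic rotation permutes the terms and preserves their values, so only the fixed terms contribute. A fixed amalgam is either diagonal or has an automorphism of order $p$. Hence
$$\operatorname{tr}(f^p)=\sum_i\mu(X_i)f(\Delta_i)^p.$$
The same argument applied to $\mu(X)^p=\sum_Z\mu(Z)$ gives $\mu(X)^p=\mu(X)$. Therefore $\operatorname{tr}(f^p)=\operatorname{tr}(f)^p$, and nilpotent endomorphisms have trace zero. This covers tame measures in positive characteristic.

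In characteristic $0$, suppose that $f$ is nilpotent and has nonzero trace. Enlarge $R$ to contain the values of $f$ and $1/\operatorname{tr}f$. The ring $R$ maps to $\mathcal O_K[1/M]$ for some number field $K$ and some positive integer $M$. Since $K$ has infinitely many primes of degree one, $R$ maps to some $\mathbb F_p$. Reducing $\nu$ and $f$ contradicts the previous paragraph.

*Semisimplicity.* By (15), $\operatorname{tr}(g\circ f)=\sum_W\nu(W)g(W^{\mathsf T})f(W)$, where $W^{\mathsf T}$ is the transposed amalgam. This pairing is nondegenerate because $\nu$ is regular.

If $f$ lies in the radical of an endomorphism algebra, every $g\circ f$ is nilpotent, so $f=0$. Thus all endomorphism algebras are semisimple. In the Karoubi envelope, the indecomposable objects then have division algebras of endomorphisms, and there are no nonzero maps between non-isomorphic ones. So the envelope is semisimple pre-Tannakian. ∎

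For example, apply $\mathcal T$ to the $m$-fold wreath power of $\mathrm{Set}_\infty$ in characteristic $0$. This gives a single primitive class with an $m$-parameter family of regular measures, all of which yield semisimple categories.

## 6. Faithful functors

A *reduction* $\Phi:(\mathfrak G,\lambda)\to(\mathfrak F,\mu)$ assigns to each $X'\in\mathfrak G$ an $\mathfrak F$-structure $\Phi X'$ on the same set, compatibly with embeddings. We call $X'$ a *lift* of $\Phi X'$. For every $X'$ and every one-point extension $\Phi X'\subset Y$, we require
$$\mu(\Phi X'\subset Y)=\sum_{Y'}\lambda(X'\subset Y'),\tag{16}$$
where $Y'$ runs over the lifts of $Y$ extending $X'$.

By induction, (16) then holds for all extensions. Reductions can be composed. We call $\Phi$ *surjective* if every structure has a lift.

**Lemma 6.1.** A reduction induces a tensor functor $\Phi^*:\mathrm{Perm}(\mathfrak F,\mu)\to\mathrm{Perm}(\mathfrak G,\lambda)$. It is faithful if $\Phi$ is surjective.

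*Proof.* Put $\Phi^*[X]=\bigoplus[X']$, summed over the lifts of $X$, and put $(\Phi^*f)(W')=f(\Phi W')$. Identities are preserved.

In formula (15) for $\Phi^*g\circ\Phi^*f$, group the amalgams $Z'$ according to $\Phi Z'$ and apply (16). The result is $\Phi^*(g\circ f)$.

A lift of an amalgam is the same as an amalgam of lifts. This identifies $\Phi^*([X]\otimes[Y])$ with $\Phi^*[X]\otimes\Phi^*[Y]$. The identification respects products of functions, and also the associativity, unit and symmetry constraints, which are relabellings.

If every amalgam has a lift, then $\Phi^*f=0$ forces $f=0$. ∎

Now fix transitive classes $(\mathfrak F_j,\nu_j)$ with all $t_j\ne0$, and a tree $\Gamma$ with arcs $o_j\to c_j$. For vertices $w,u$, let $\mu_{w,u}$ be the frame measure with $(r,\ell)=(w,u)$. A *model of type $(w,u)$* is a reduction from a class with a tame measure to $(\mathcal T,\mu_{w,u})$.

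The next proposition says that models can be composed and inverted, like paths in $\Gamma$. Part (1) parallels the lexicographic constructions of [CHS].

**Proposition 6.2.**

1. If $\mathfrak G$ and $\mathfrak H$ are models of types $(w,v)$ and $(v,u)$, then $\mathfrak G[\mathfrak H]$ is a model of type $(w,u)$.
2. If $(\mathfrak G,\lambda)$ is a model of type $(w,u)$ containing a two-point structure, then $(\mathcal T(\mathfrak G),\lambda^\dagger)$ is a model of type $(u,w)$.

In both cases, every tree that lifts to an input model also lifts to the new model.

*Proof.* The new measures are tame by Theorem C.

Choose a nowhere-zero function $H$ on the vertices of $\Gamma$ with $H(c_j)=t_jH(o_j)$. For a link $\tau$ of colour $j$, let $g_\tau$ equal $H(o_j)\nu_j(\tau)$ on the $c_j$-side of arc $j$, and $0$ on the other side.

The *mass* of a one-point extension for $\mu_{w,u}$ is its value multiplied by $H(u)$. By Theorem A, the mass is $H(o_j)\nu_j(B,x)$ at a node of colour $j$, and $g_\tau(p)-g_\tau(q)$ at an edge. It depends on $(w,u)$ only through the reading of $r$ as $w$ and $\ell$ as $u$. Also, $\mu_{w,u}(\bullet)=H(w)/H(u)$.

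(1) Let $\lambda,\kappa$ be the two measures. For $X'\in\mathfrak G[\mathfrak H]$, form $\Phi X'$ by grafting the tree of each block onto the corresponding leaf of the tree of $\bar X'$. This is compatible with restriction. Call the grafted trees *pieces*.

The first point has value $\lambda(\bullet)\kappa(\bullet)=H(w)/H(u)$, as required.

Now let $X'$ be nonempty, and multiply the values of its extensions by $H(u)$. Enlarging a block gives $H(u)$ times a $\kappa$-value. Creating a block gives $H(u)\kappa(\bullet)=H(v)$ times a $\lambda$-value. By (16) for the two given models, the lifts of any one-point extension of a piece therefore contribute exactly its mass.

A node or unglued edge of $\Phi X'$ belongs to a single piece, so (16) holds there. A glued edge with labels $(p,q)$ consists of a leaf edge with labels $(p,v)$ and a stem with labels $(v,q)$. Their contributions add up to
$$\big(g_\tau(p)-g_\tau(v)\big)+\big(g_\tau(v)-g_\tau(q)\big)=g_\tau(p)-g_\tau(q).$$
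So (16) holds there too.

(2) For $X'\in\mathcal T(\mathfrak G)$, form $\Phi X'$ by replacing each node $v$ with the piece $\Phi(A_v)$. This is again compatible with restriction. Since $t=\lambda(\bullet)=H(w)/H(u)$, the first point has the required value $H(u)/H(w)$.

Let $X'$ be nonempty, and multiply the values (12) by $H(w)=tH(u)$. The extensions at a node of $X'$ contribute the masses of the extensions of its piece. At an edge of $X'$, the insertions of the lifts of $\tau$ contribute
$$-H(u)\sum_{\Phi\tau'=\tau}\lambda(\tau')=g_\tau(u)-g_\tau(w),$$
by (16) for the one-point structure of $\mathfrak G$.

Nodes and internal edges of pieces are handled as in (1). Every other edge of $\Phi X'$, say with labels $(p,q)$, corresponds to a single edge of $X'$. It receives contributions from a leaf edge of the piece above, from this edge of $X'$, and from the stem of the piece below. Their sum is
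$$\big(g_\tau(p)-g_\tau(u)\big)+\big(g_\tau(u)-g_\tau(w)\big)+\big(g_\tau(w)-g_\tau(q)\big)=g_\tau(p)-g_\tau(q).$$
If there is no piece above, then $p=u$ and the first term is zero. If there is no piece below, then $q=w$ and the last term is zero. This proves (16).

For the last assertion, use structures with one block, with singleton blocks, or with one node. ∎

Sending a structure of size at least two to its one-node tree, and smaller structures to the empty or one-leaf tree, defines a reduction
$$(\mathfrak F_j,\nu_j)\to(\mathcal T,\mu_{c_j,o_j}).\tag{17}$$
Indeed, the first leaf has value $t_j$. Inserting $\tau$ in the one-leaf tree has value $\nu_j(\tau)$ if $\tau$ has colour $j$, and $0$ otherwise. In a one-node tree of colour $j$, every edge has labels $(c_j,c_j)$ or $(o_j,o_j)$, so all insertions have value $0$. Extensions at the node have their $\nu_j$-values.

**Theorem 6.3.** Suppose that each $(\mathfrak F_j,\nu_j)$ is the target of a surjective reduction from a class with a tame measure. Then, for every frame measure $\mu$, the category $\mathrm{Perm}(\mathcal T,\mu)$ has a faithful tensor functor to a semisimple pre-Tannakian category.

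*Proof.* Composing with (17) gives a model $\mathfrak G_j$ of type $(c_j,o_j)$ to which every one-node tree of colour $j$ lifts. The model $\mathcal T(\mathfrak G_j)$ has type $(o_j,c_j)$ and the same lifting property.

Choose a walk $\ell=w_0,w_1,\dots,w_m=r$ that crosses every arc. Take the wreath product of the corresponding models of types $(w_{e-1},w_e)$. The result is a model $\mathfrak G$ of type $(\ell,r)$ to which every one-node tree lifts.

Then $\mathfrak M=\mathcal T(\mathfrak G)$ is a model of type $(r,\ell)$. It is surjective, because a tree can be lifted one node at a time. Now apply Lemma 6.1 and Theorem C. ∎

Under the hypotheses of Theorem D, §4 shows that every measure is a frame measure for the tame measures on the classes $\mathrm{Set}_{d_j}$. This proves **Theorem D(1)**.

In characteristic $0$, Theorem 6.3 also applies when some $d_j$ are infinite, to every measure whose function $h$ has no zeros. In that case $t_j=h(c_j)/h(o_j)\neq0$. The measure $\nu_{t_j}$ on $\mathrm{Set}_\infty$ is tame unless $t_j$ is a positive integer. For such a $t_j$, forgetting the blocks gives a surjective reduction from the tame wreath product of $\nu_{-1}$ and $\nu_{-t_j}$. Indeed, by the amalgamation axiom, the one-point extensions of an $m$-point structure have total value $t_j-m$. We make no claim about faithful functors when $h$ has zeros.

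## 7. Abelian envelopes

We use Coulembier's theory [C], in the form recalled in [CHS, §1.5]. A rigid tensor category $\mathcal C$ with $\mathrm{End}(\mathbf 1)=k$ has a family of faithful tensor functors to pre-Tannakian categories, called its *local abelian envelopes*. Every faithful tensor functor from $\mathcal C$ to a pre-Tannakian category factors through exactly one of them, by an exact tensor functor. An *abelian envelope* exists precisely when this family has one member.

Exact tensor functors between pre-Tannakian categories are faithful, so they preserve and reflect monomorphisms. Hence two faithful functors belong to different local envelopes whenever some morphism becomes monic under only one of them.

We use the following test. Given extensions $X\subset Y_1,\dots,Y_m$, let $f:[X]\to\bigoplus_e[Y_e]$ have as its components the indicator functions of the amalgams $Y_e$. For any model $\Phi$:

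> $(\ast)$ The morphism $\Phi^*f$ is monic if and only if every lift of $X$ extends to a lift of some $Y_e$.

To see this, note that $\Phi^*f$ is a direct sum of maps indexed by the lifts $X'$ of $X$. If $X'$ has no such extension, its summand is killed. If it has an extension $Y'$, composing with the transposed amalgam gives $\lambda(X'\subset Y')\,\mathrm{id}$, which is invertible.

**Theorem 7.1.** Let all $\nu_j$ be tame, and let $\mu$ be a frame measure. If $n\ge2$, then $\mathrm{Perm}(\mathcal T,\mu)$ has infinitely many local abelian envelopes. If $n=1$, it has an abelian envelope if and only if $(r,\ell)=(o_1,c_1)$.

*Proof for $n\ge2$.* Choose distinct arcs $i,j$ with a common vertex, and a link $\tau$ of colour $j$. We first construct a surjective model $\mathfrak M$ of type $(r,\ell)$ with the following property.

> (P) For every $X'$, the insertion of $\tau$ in an edge of $\Phi X'$ joining two nodes of colour $i$ lifts to an extension of $X'$.

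Let $\mathfrak L$ be the wreath product of $\mathfrak F_j$ and $\mathcal T(\mathfrak F_j)$, in the order for which both entries of its type are the common vertex.

Suppose that the common vertex is $c_i$. Run the proof of Theorem 6.3 with $\mathfrak G_i=\mathfrak L[\mathfrak F_i]$, and with the models (17) for the other colours. Consider the following stronger property: the insertion of $\tau$ lifts in every edge whose lower end is a node of colour $i$ and whose upper end is not a node of colour $j$.

In $\mathfrak G_i$, such an edge occurs only when there is a single block, and it is then the stem. We lift the insertion by adding a second block, using a lift of $\tau$ to $\mathfrak L$. For the models of the other colours, the property is vacuous.

Both operations of Proposition 6.2 preserve this property. Indeed, consider the piece containing the lower end of the edge. In that piece, the edge above this node is either the given edge or the stem, so we can lift the insertion within the piece. This proves (P).

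If the common vertex is $o_i$, use $\mathfrak G_i=\mathfrak F_i[\mathfrak L]$ instead. The same argument applies with upper and lower ends interchanged, and with leaf edges in place of stems. The insertion is now lifted by enlarging a singleton block.

Next, choose a closed walk at $\ell$ crossing every arc once in each direction. Let $\mathfrak W$ be the corresponding wreath product of the models $\mathfrak F_1,\dots,\mathfrak F_n$ and $\mathcal T(\mathfrak F_1),\dots,\mathcal T(\mathfrak F_n)$. It has $2n$ factors, each of which produces nodes of a single colour. For $s\geq1$, put
$$\mathfrak M_s=\mathfrak M[\mathfrak W[\cdots[\mathfrak W]\cdots]],$$
with $s$ copies of $\mathfrak W$. This is a surjective model of type $(r,\ell)$, so it gives a faithful functor $F_s$.

Let $X_m$ be a binary decorated tree whose nodes $v_1,\dots,v_{3m}$ form a descending path with colours $i,i,j,i,i,j,\dots,i,i,j$. For $1\le e\le m$, let $Y_e$ be obtained by inserting $\tau$ between $v_{3e-2}$ and $v_{3e-1}$. Let $f_m:[X_m]\to\bigoplus_e[Y_e]$ be the associated morphism.

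*If $m>ns$, then $F_s(f_m)$ is monic.* In any lift of $X_m$, the nodes coming from $\mathfrak M$ form an initial segment of the path. The remaining nodes form at most $2ns$ monochromatic runs. But $v_2,\dots,v_{3m}$ form $2m>2ns$ runs. So $v_1$ and $v_2$ come from $\mathfrak M$, and by (P) the lift extends to $Y_1$. Now apply $(\ast)$.

*If $s\ge2m$, then $F_s(f_m)$ is not monic.* Lift $X_m$ as follows. Put $v_{3e-2}$ and $v_{3e-1}$ in one piece from the factor $\mathcal T(\mathfrak F_i)$ of the $(2e-1)$st copy of $\mathfrak W$. Put $v_{3e}$ in the factor $\mathfrak F_j$ of the $2e$th copy. Let all other pieces be single points.

The edge between $v_{3e-2}$ and $v_{3e-1}$ is internal to a piece from $\mathcal T(\mathfrak F_i)$. It can therefore be subdivided only by a node of colour $i$. So this lift extends to no $Y_e$, and $(\ast)$ applies.

Taking $m=ns+1$ shows that $F_s$ and $F_{s'}$ belong to different local envelopes whenever $s'\ge2(ns+1)$. Hence there are infinitely many local envelopes.

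*Proof for $n=1$.* If $(r,\ell)=(o_1,c_1)$, then $\mu=\nu_1^\dagger$. The Karoubi envelope is semisimple by Theorem C, so it is the abelian envelope.

Otherwise, consider the surjective model $\mathcal T(\mathfrak G)$ of Theorem 6.3. Every insertion in a stem or a leaf edge lifts to it, since every link lifts to $\mathfrak G$. We compare it with a second surjective model.

* If $r=c_1$, take $\mathfrak F_1[\mathfrak M']$, with $\mathfrak M'$ surjective of type $(o_1,\ell)$. For a two-point structure with two blocks, no insertion in the stem lifts.
* If $\ell=o_1$, take $\mathfrak M''[\mathfrak F_1]$, with $\mathfrak M''$ surjective of type $(r,c_1)$. For a two-point structure with one block, no insertion in a leaf edge lifts.

By $(\ast)$, there are at least two local envelopes. ∎

This proves **Theorem D(2)**. It also shows that an abelian envelope exists only for the regular measure $\nu_1^\dagger$.

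Conversely, suppose that a frame measure is regular. The values $E(o_1,\tau,c_1)$ are then nonzero for every link $\tau$, which forces $n=1$. The nonvanishing of $E(r,\tau,c_1)$ and $E(o_1,\tau,\ell)$ forces $(r,\ell)=(o_1,c_1)$. This proves **Theorem D(3)**.
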